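\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title{A short proof of the embeddability criterion\\ for Markov matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Markov matrix is embeddable when it is the exponential of a rate matrix. Casanellas, Fern\'andez-S\'anchez and Roca-Lacostena found an explicit embeddability criterion for $4\times4$ matrices whose three non-trivial eigenvalues are distinct, and described all their Markov generators. We prove their theorem in full by one short argument, valid in any dimension, which uses no classification of matrix logarithms. We then give a self-contained proof of their criterion for $n\times n$ matrices, and replace their size-dependent bounds on the number of generators by a single, stronger one.
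\end{abstract}

\section{Introduction}

The one-step transition probabilities of a finite Markov chain form a \emph{Markov matrix}: a non-negative square matrix with unit row sums. A homogeneous chain in continuous time is specified instead by a \emph{rate matrix}, a real square matrix with zero row sums and no negative entry outside the diagonal. If $M=e^Q$ for a rate matrix $Q$, one calls $M$ \emph{embeddable} and $Q$ a \emph{Markov generator} of $M$.

The question of recognizing embeddable matrices goes back to Elfving \cite{Elfving}. It is classical that, when all eigenvalues are simple, only finitely many branches of the logarithm need to be inspected \cite{Singer,Israel,Davies}. Casanellas, Fern\'andez-S\'anchez and Roca-Lacostena \cite{CFR} gave explicit bounds on these branches. For four states, the size that occurs in models of DNA evolution, they determined exactly which branches are generators. Their main theorem is the following, where $\Log(M)$ is the principal logarithm.

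\begin{thm}[{\cite[Theorem 1.1]{CFR}}]\label{thm:main}
Consider a Markov matrix $M=P\diag(1,\lambda_1,\lambda_2,\lambda_3)P^{-1}$, where $\lambda_1\in\RR_{>0}$ and $\lambda_2,\lambda_3\in\CC$ are three distinct numbers, one of which may equal $1$. If one of them lies in $\RR_{\le0}$, then $M$ is not embeddable.

Suppose that none does. If the spectrum is real, put $V=0$ and $\mathcal L=\mathcal U=0$. Otherwise put $V=P\diag(0,0,2\pi i,-2\pi i)P^{-1}$ and
\[
\mathcal L=\max_{p\ne q,\ V_{pq}>0}\left\lceil-\frac{\Log(M)_{pq}}{V_{pq}}\right\rceil,
\qquad
\mathcal U=\min_{p\ne q,\ V_{pq}<0}\left\lfloor-\frac{\Log(M)_{pq}}{V_{pq}}\right\rfloor .
\]
Let $\mathcal N=\{(p,q): p\ne q,\ V_{pq}=0,\ \Log(M)_{pq}<0\}$. Then $M$ is embeddable exactly when $\mathcal N=\emptyset$ and $\mathcal L\le\mathcal U$, and its set of Markov generators is then
\[
\{\Log(M)+kV:\ k\in\ZZ,\ \mathcal L\le k\le\mathcal U\}.
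\]
\end{thm}

The work lies in showing that every generator has the form $\Log(M)+kV$. In \cite{CFR} this rests on Gantmacher's parametrization of all logarithms of a matrix \cite{Gantmacher} and on Culver's existence and uniqueness theorems for real logarithms \cite{Culver}. It is done in four cases, according to whether the spectrum is real and whether $1$ is a simple eigenvalue (Corollary~2.8, Proposition~4.3, Lemma~5.2 and Proposition~5.3 there). The later treatment of Baake and Sumner \cite{BS} is organized by the degree of the minimal polynomial. It uses Culver's results and Frobenius' theorem on the centralizer of a cyclic matrix, with separate arguments when $1$ is repeated.

Our proof needs neither these theorems nor these cases. We use the signs of the entries of a generator $Q$ at the start: they force $Q$ to vanish on the whole fixed space of $M$, whatever its dimension (Lemma~\ref{lem:fixed}). Every other eigenspace of $M$ is a line, on which $Q$ acts as a scalar. Thus only scalar equations $e^z=\lambda$ remain to be solved.

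Several ingredients are familiar. For simple spectrum, the comparison of the eigenvectors of $Q$ and $M$ is standard (see \cite[Corollary 10]{Davies}), and we write the branches of the logarithm with spectral projections as in \cite{CEW}. Lemma~\ref{lem:fixed} is probably folklore; the disc on which it relies is used in \cite{Davies} to study eigenvalues of modulus one. The last step, solving linear inequalities in $k$, is that of \cite{CFR}.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:bounds} proves two eigenvalue bounds, which serve only for the additional results on $n\times n$ matrices. Section~\ref{sec:n} describes the generators in any dimension and recovers, in stronger form, the $n\times n$ criterion \cite[Theorem 4.5]{CFR}. Section~\ref{sec:4} deduces Theorem~\ref{thm:main}, and Section~\ref{sec:id} concerns uniqueness of the generator. Beyond the preliminaries, \emph{the whole proof of Theorem~\ref{thm:main} consists of Lemma~\ref{lem:fixed}, Proposition~\ref{prop:gen} and Section~\ref{sec:4}}.

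\section{Preliminaries}\label{sec:prelim}

We write $Id$ for the identity matrix, $\one$ for the column vector of ones, and $\log\lambda=\log|\lambda|+i\Arg\lambda$ with $\Arg\lambda\in(-\pi,\pi]$.

Let $M$ be a diagonalizable Markov matrix. For each eigenvalue $\lambda$, let $\Pi_\lambda$ be the projection onto its eigenspace along the other eigenspaces. Working in a basis of eigenvectors, we have
\[
Id=\sum_\lambda\Pi_\lambda,\qquad M=\sum_\lambda\lambda\,\Pi_\lambda,\qquad
\exp\Big(\sum_\lambda z_\lambda\Pi_\lambda\Big)=\sum_\lambda e^{z_\lambda}\Pi_\lambda
\]
for any $z_\lambda\in\CC$. If $M$ is non-singular, $\Log(M)=\sum_\lambda\log(\lambda)\Pi_\lambda$ by definition. As $M$ is real and $M\one=\one$,
\begin{equation}\label{eq:proj}
\overline{\Pi_\lambda}=\Pi_{\bar\lambda}\ \text{ for all }\lambda,\qquad\quad \Pi_\lambda\one=0\ \text{ for }\lambda\ne1 .
\end{equation}

Now let $Q$ be a rate matrix and $T=-\tr Q$. The matrix $Q+T\,Id$ is non-negative and has row sums $T$, so its $\ell^\infty$ operator norm is $T$. Hence
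\begin{equation}\label{eq:disc}
|z+T|\le T\qquad\text{for every eigenvalue $z$ of $Q$.}
\end{equation}
In particular, every non-zero eigenvalue of $Q$ has negative real part.

\section{Two bounds on the spectrum of a rate matrix}\label{sec:bounds}

This section is not used for Theorem~\ref{thm:main}. Throughout it, $Q$ is an $n\times n$ rate matrix, $T=-\tr Q$, and $z=-a+ib$ is a non-real eigenvalue of $Q$ with eigenvector $v$. Thus $a>0$, and $n\ge3$ because $0,z,\bar z$ are all eigenvalues. Conjugating if necessary, we take $b>0$ in the proofs. Since the row sums vanish, $Qv=zv$ reads
\begin{equation}\label{eq:eig}
zv_p=\sum_{q\ne p}Q_{pq}\,(v_q-v_p),\qquad p=1,\dots,n.
\end{equation}

\begin{lema}\label{lem:trace}
We have $|b|\le T/(2\sqrt3)$.
\end{lema}

\begin{proof}
Put $r_p=-Q_{pp}=\sum_{q\neq p}Q_{pq}$, so that $\sum_p r_p=T$. If $v_p\ne0$, then \eqref{eq:eig} gives $b=\sum_{q\ne p}Q_{pq}\Imag(v_q/v_p)$. Therefore some $q$ satisfies
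\[
0<b\le r_p\Imag(v_q/v_p),
\]
and in particular $v_q\ne0$. Repeating the step $p\mapsto q$, we reach a cycle of $m$ distinct states. The ratios $v_q/v_p$ along it have product $1$ and arguments $\theta_1,\dots,\theta_m\in(0,\pi)$. So $\sum_j\theta_j$ is a positive multiple of $2\pi$, and $m\ge3$. Multiplying around the cycle and applying the AM--GM inequality to the $r_p$ gives
\[
b^m\le(T/m)^m\prod_{j}\sin\theta_j .
\]
If $m\ge4$, then $b\le T/4\le T/(2\sqrt3)$. If $m=3$, then $\sum_j\theta_j=2\pi$, and the concavity of $\log\sin$ on $(0,\pi)$ yields $b\le(T/3)\sin(2\pi/3)=T/(2\sqrt3)$.
\end{proof}

The second bound is due to Dmitriev and Dynkin \cite{DD} and, in this form, to Runnenburg \cite{Runnenburg}. It is quoted without proof in \cite{CFR}.

\begin{lema}\label{lem:sector}
We have $|b|\le a\cot(\pi/n)$.
\end{lema}

\begin{proof}
Since $z\ne0$, the coordinates of $v$ are not all equal. List the vertices of their convex hull counterclockwise as $w_j$, $j\in\ZZ/m\ZZ$, where $2\le m\le n$ (a segment has two vertices). Every $v_q$ lies on or to the left of the line from $w_j$ to $w_{j+1}$, that is, $\Imag\big((v_q-w_j)\overline{(w_{j+1}-w_j)}\big)\ge0$. Taking $p$ with $v_p=w_j$ in \eqref{eq:eig}, we get
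\[
\Imag\big(z\,w_j\,\overline{(w_{j+1}-w_j)}\big)\ge0 .
\]
Expand $w_j=\sum_{h=0}^{m-1}c_he^{2\pi ijh/m}$ and sum over $j$. By Parseval's identity,
\[
0\le\sum_{h=1}^{m-1}|c_h|^2\Imag\big(z(e^{-2\pi ih/m}-1)\big)
=2\sum_{h=1}^{m-1}|c_h|^2\sin^2\frac{\pi h}{m}\,\Big(a\cot\frac{\pi h}{m}-b\Big).
\]
The coefficients $c_1,\dots,c_{m-1}$ do not all vanish, so $b\le a\cot(\pi h/m)\le a\cot(\pi/n)$ for some $h\in\{1,\dots,m-1\}$.
\end{proof}

\begin{rk}
The convex hull of an eigenvector is the tool of \cite{DD}, and Fourier expansion of polygons is classical \cite{Schoenberg}. Jia \cite{Jia} obtains the constant $\cot(\pi/n)$ by Fourier expansion along the cycles of the chain. Cycles whose eigenvector ratios lie in a half-plane are used by Kolchinsky, Ohga and Ito \cite{KOI}, and Xu and Meng \cite{XM} bound $|b|$ through geometric means of the rates for chains on a ring. We have not found Lemma~\ref{lem:trace} itself in the literature.
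\end{rk}

\section{Embeddability in any dimension}\label{sec:n}

We begin with the eigenvalue $1$, the only one that may be repeated in Theorem~\ref{thm:main}.

\begin{lema}\label{lem:fixed}
If $Q$ is a rate matrix and $e^Qv=v$, then $Qv=0$.
\end{lema}

\begin{proof}
We have $e^Q-Id=f(Q)\,Q$, where $f$ is the entire function $(e^z-1)/z$. The zeros of $f$ are non-zero and purely imaginary, so by \eqref{eq:disc} none is an eigenvalue of $Q$. Hence $f(Q)$ is invertible.
\end{proof}

Given a diagonalizable Markov matrix $M$, choose one member $\mu_j$ of each conjugate pair of non-real eigenvalues, $j=1,\dots,s$, where $s\ge0$. Put $V_j=2\pi i\,(\Pi_{\mu_j}-\Pi_{\bar\mu_j})$ and, if $M$ is non-singular,
\[
\Log_k(M)=\Log(M)+k_1V_1+\dots+k_sV_s,\qquad k\in\ZZ^s .
\]

\begin{prop}\label{prop:gen}
Let $M$ be a diagonalizable Markov matrix whose eigenvalues other than $1$ are simple. If $M$ has an eigenvalue in $\RR_{\le0}$, it is not embeddable. Otherwise, its Markov generators are exactly those matrices $\Log_k(M)$ whose off-diagonal entries are non-negative.
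\end{prop}

\begin{proof}
Let $Q$ be a generator. It commutes with $M=e^Q$, so it preserves each eigenspace of $M$. It vanishes on the eigenspace of $1$ by Lemma~\ref{lem:fixed}, and the other eigenspaces are lines. Therefore
\[
Q=\sum_\lambda z_\lambda\Pi_\lambda\qquad\text{with}\quad e^{z_\lambda}=\lambda .
\]
As $Q$ is real, \eqref{eq:proj} gives $z_{\bar\lambda}=\overline{z_\lambda}$. So for real $\lambda$ the number $z_\lambda$ is real, which forces $\lambda>0$ and $z_\lambda=\log\lambda$. For the other eigenvalues, $z_{\mu_j}=\log\mu_j+2\pi ik_j$ and $z_{\bar\mu_j}=\log\bar\mu_j-2\pi ik_j$ with $k_j\in\ZZ$. Thus $Q=\Log_k(M)$.

Conversely, if no eigenvalue lies in $\RR_{\le0}$, every $\Log_k(M)$ has exponential $M$, and by \eqref{eq:proj} it is real and annihilates $\one$. It is therefore a generator whenever its off-diagonal entries are non-negative.
\end{proof}

This is all that Section~\ref{sec:4} requires. Adding the bounds of Section~\ref{sec:bounds} gives a finite test for matrices of any size.

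\begin{thm}\label{thm:n}
Let $M$ be an $n\times n$ matrix as in Proposition~\ref{prop:gen}, with no eigenvalue in $\RR_{\le0}$. Put $T=-\log\det M$, $a_j=-\log|\mu_j|\in[0,T]$ and
\[
\beta_j=\min\Big\{\sqrt{2Ta_j-a_j^2},\ a_j\cot(\pi/n)\Big\}.
\]
\begin{enumerate}[i)]
\item $M$ is embeddable exactly when there is a rate matrix among the $\Log_k(M)$ with
\[
\left\lceil\frac{-\Arg\mu_j-\beta_j}{2\pi}\right\rceil\le k_j\le\left\lfloor\frac{-\Arg\mu_j+\beta_j}{2\pi}\right\rfloor,\qquad j=1,\dots,s,
\]
and every generator of $M$ occurs in this list.
\item The number of generators of $M$ is at most $\big\lfloor1+T/(2\sqrt3\,\pi)\big\rfloor^s$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:gen}, the generators are the rate matrices of the form $\Log_k(M)$. Such a matrix has trace $-T$ and non-real eigenvalues $-a_j\pm ib_j$, where $b_j=\Arg\mu_j+2\pi k_j$. From \eqref{eq:disc} and Lemma~\ref{lem:sector} we get $|b_j|\le\beta_j$, which is i). Lemma~\ref{lem:trace} confines each $k_j$ to a fixed interval of length $T/(2\sqrt3\,\pi)$, which gives ii).
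\end{proof}

\begin{rk}
Theorem~\ref{thm:n} contains \cite[Theorem 4.5]{CFR}. There, $1$ is also required to be simple, and the bound in ii) is $\lfloor1+\gamma_nT/(2\pi)\rfloor^s$ with $\gamma_n=\min\{\sqrt3,\cot(\pi/n)\}$ for $n\ge3$. Here $\gamma_n$ is replaced by its smallest value $\gamma_3=1/\sqrt3$. For $n\le2$ we have $s=0$, and both bounds equal $1$.
\end{rk}

\section{Embeddability in the $4\times4$ case}\label{sec:4}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The eigenvalues other than $1$ are simple, so Proposition~\ref{prop:gen} applies and gives the first assertion. Suppose then that no $\lambda_j$ lies in $\RR_{\le0}$. Either the spectrum is real and $V=0$, or $\lambda_3=\bar\lambda_2\notin\RR$ and $V=V_1$ with $\mu_1=\lambda_2$. By the same proposition, the generators are the matrices $\Log(M)+kV$, $k\in\ZZ$, for which
\[
\Log(M)_{pq}+kV_{pq}\ge0\qquad\text{for all }p\ne q .
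\]
The inequalities with $V_{pq}=0$ say that $\mathcal N=\emptyset$. If $V=0$ there are no others, and we may take $k=0$. If $V\ne0$, those with $V_{pq}>0$ say that $k\ge\mathcal L$, and those with $V_{pq}<0$ say that $k\le\mathcal U$.

Both signs do occur when $V\neq0$, so that $\mathcal L$ and $\mathcal U$ are well defined. Indeed, $V$ is real and $V\one=0$ by \eqref{eq:proj}, so its off-diagonal entries are not all zero and add up to $-\tr V=0$.
\end{proof}

\section{Identifiability of the rates}\label{sec:id}

By \cite[Corollary 3.3]{CFR}, an $n\times n$ Markov matrix with $n\ge3$ and $\det M>e^{-2\pi/\gamma_n}$ has at most one generator. Lemma~\ref{lem:trace} gives the optimal threshold, with no hypothesis on multiplicities.

\begin{cor}
A Markov matrix with $\det M>e^{-2\sqrt3\,\pi}$ has at most one Markov generator. For every $n\ge3$, some $n\times n$ Markov matrix of determinant $e^{-2\sqrt3\,\pi}$ has more than one.
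\end{cor}

\begin{proof}
A generator has trace $\log\det M>-2\sqrt3\,\pi$, so its spectrum lies in the strip $|\Imag z|<\pi$ by Lemma~\ref{lem:trace}. A matrix has at most one logarithm with spectrum in this strip \cite[Theorem 1.31]{Higham}.

For the second claim we use a known example \cite[Section 4]{Davies}. Let $C$ be the permutation matrix of a $3$-cycle and $Q=\frac{2\pi}{\sqrt3}(C-Id)$. On $\one^\perp$ the eigenvalues of $Q$ are $-\sqrt3\,\pi\pm i\pi$, so $e^Q$ acts there as the scalar $-e^{-\sqrt3\,\pi}$. Hence $e^Q$ is symmetric, has the required determinant, and has both $Q$ and $Q^{t}\ne Q$ as generators. For $n>3$, add a zero block to $Q$.
\end{proof}

\section{Discussion}

The proof of Theorem~\ref{thm:main} uses the size $4$ only to ensure that there is at most one pair of non-real eigenvalues. The same criterion therefore holds for every matrix as in Proposition~\ref{prop:gen} with $s\le1$, whatever its size and whatever the multiplicity of the eigenvalue $1$.

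When an eigenvalue other than $1$ is repeated, a generator need not act as a scalar on its eigenspace, as the last example shows. Such matrices lie outside Theorem~\ref{thm:main}, and we have not reproved their classification for $n=4$, which is given in \cite[Section 5]{CFR} and \cite{BS}.

\end{document}
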